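\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Disordered model C with a slow conserved density]{Model C critical dynamics of disordered magnets: the time scale logarithms to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic renormalization group function of model C, pure or diluted, is known in two-loop order. It contains the logarithm of the time scale ratio $w$, and the loop expansion fails when the conserved density is slow. Here the leading and next-to-leading logarithms are summed to all loop orders. They are governed by a memory kernel which renormalizes like a static coupling between replicas. This gives all logarithmic terms of the three-loop function at large $w$, and the effective exponent of a diluted magnet with a slow density. It also settles the anomalous region $2<n<4$ of the pure model near four dimensions. Strong dynamic scaling holds there, with a universal time scale ratio proportional to $[4/(6-n)]^{2\nu/\alpha}$, whose prefactor is calculated. The two-loop values of this ratio and of its stability exponent are changed already in leading order. An anomalous regime does exist at the tricritical point for $n>6$, where $z=2+2\varepsilon/(n-4)+O(\varepsilon^2)$.
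\end{abstract}

\section{Introduction}

Model C describes a relaxing $n$-component order parameter (OP) coupled to a diffusing conserved density \cite{HHM74}. Dilution makes the specific heat exponent $\alpha$ negative, so that in a disordered magnet the density decouples asymptotically \cite{Harris,Krey,Lawrie}. It still affects the effective exponents seen at a finite distance from the critical point. Dudka, Folk, Holovatch and Moser \cite{DFHM05,DFHM06} described these effects by the two-loop renormalization group (RG) functions of the diluted model, which extend those of the pure model \cite{FM}. To our knowledge no higher order of the dynamic function is available in either case.

The dynamic parameter of the model is the ratio $w=\Gamma/\lambda$ of the relaxation rate to the diffusion rate. At large $w$ the two-loop term grows as $\ln w$. Once the product of $\ln w$ and a coupling is of order one, all loop orders are equally important. In a diluted magnet this happens if the density is slow from the outset, as it is for mobile impurities \cite{GMM}.

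In the pure model the flow itself leads to this situation for $2<n<4$ and small $\varepsilon=4-d$. This is the so-called anomalous region. One-loop order gives $w^*=\infty$ there, and the expansion is singular \cite{HHM74,BD,HHM76}. Two-loop order gives a finite $w^*$ with an essential singularity in $\varepsilon$ \cite{Murata,FM}, but only by balancing the two-loop term against the one-loop term. A functional RG calculation again found $w^*=\infty$ \cite{Mest}. The reanalysis in Ref.~\cite{DFH16} concluded that a perturbative decision needs the dynamic function in higher orders.

In this paper we determine, at every loop order $l$, the coefficients of the two highest powers $\ln^{l-1}w$ and $\ln^{l-2}w$ for the diluted model. Their sum is given by Eqs.~(\ref{pde}) and (\ref{main}). At $\ln w\sim1/\varepsilon$ it yields the dynamical exponent through second order in the couplings, whereas the two-loop function is already incorrect there in first order. The derivation is one of renormalized perturbation theory, and its all-order step uses the expansion by regions \cite{BS}.

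Several ingredients are known from other problems. Nahum and Jacobsen \cite{NJ} describe the freezing of some equilibrated degrees of freedom by the limit of one replica, and study the resulting static flows. The same limit is related to slow equilibrium dynamics in glass theory \cite{PR}. RG equations for random magnets with block replica matrices were derived in Refs.~\cite{Dots,PPF}. For a non-equilibrium model it was noted in Ref.~\cite{Scand} that a frozen density needs $\beta$-functions of its own. What is added here is the equation which connects the frozen theory to model C at finite $w$, together with its consequences.

Section~\ref{II} introduces the model and derives the summation. The leading logarithms are discussed in Section~\ref{III} and the next order in Section~\ref{IV}. Section~\ref{V} contains the conclusions. Explicit calculations and checks are given in the appendices.

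\section{\label{II}Model and renormalization}

\subsection{Model equations}

The OP $\vec\varphi$ and the density $m$ obey
\begin{equation}\label{eom}
\partial_t\varphi_i=-\mathring\Gamma\frac{\delta{\cal H}}{\delta\varphi_i}+\theta_i,\qquad
\partial_t m=\mathring\lambda\nabla^2\frac{\delta{\cal H}}{\delta m}+\theta_m ,
\end{equation}
with Gaussian noises that satisfy the Einstein relations, and
\begin{equation}\label{H}
\fl {\cal H}=\int d^dx\Big\{\frac12(\mathring r+V)\varphi^2+\frac12(\nabla\vec\varphi)^2
+\frac{\mathring u}{4!}(\varphi^2)^2+\frac12\Big(m+\frac{\mathring\gamma}{2}\varphi^2\Big)^2\Big\}.
\end{equation}
A ring marks an unrenormalized parameter. The quenched potential is Gaussian, with $\overline{V(x)V(x')}=\mathring D\delta(x-x')$. Our couplings are related to those of Ref.~\cite{DFHM06} by
\begin{equation}
D=4\Delta,\qquad g=\gamma^2 .
\end{equation}

Let each sample be in equilibrium at $t=0$. The density acts on the OP through the potential $\psi=\mathring\gamma m+\mathring g\varphi^2/2$, which in equilibrium is independent of $\vec\varphi$. Solving the linear equation for $m$ gives the exact equations
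\begin{eqnarray}
\partial_t\varphi_i=-\mathring\Gamma\Big(\mathring r-\nabla^2+\frac{\mathring u}{6}\varphi^2+V+\psi\Big)\varphi_i+\theta_i,\label{mem1}\\
\psi_q(t)=\psi^{\rm f}_q(t)+\frac12\int_0^t dt'\,k(q,t-t')\,\partial_{t'}(\varphi^2)_q(t').\label{mem2}
\end{eqnarray}
Here $\psi^{\rm f}$ is a Gaussian noise whose covariance is the same kernel,
\begin{equation}\label{k0}
k(q,t)=\mathring g\,\rme^{-\mathring\lambda q^2|t|}.
\end{equation}

We shall use (\ref{mem1}) and (\ref{mem2}) with other kernels as well. Any sum of exponentials can be produced by several auxiliary densities. For such kernels the fluctuation-dissipation theorem (FDT) holds, and the statics of the OP does not depend on $k$. Each order of perturbation theory is polynomial in $k$, so both properties extend to general kernels. A constant kernel describes a density that is drawn from the equilibrium distribution and then held fixed. We call this case the \emph{frozen model}.

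\subsection{RG functions}

We use minimal subtraction at the scale $\mu$. The factor $A_d=2\Gamma_{\rm E}(1+\varepsilon/2)/(4\pi)^{d/2}$, where $\Gamma_{\rm E}$ is Euler's function, is absorbed into the couplings. We write $\beta_u=\mu\,du/d\mu$, $\zeta_\lambda=d\ln\lambda/d\ln\mu$, and so on. The static functions of Ref.~\cite{DFHM06} are, in two-loop order, $\zeta_\lambda=ng/2$ and
\begin{eqnarray}
\fl\beta_u=u\Big[-\varepsilon+\frac{n+8}{6}u-6D-\frac{3n+14}{12}u^2+\frac{11n+58}{6}uD-\frac{41}{2}D^2\Big],\label{bu}\\
\fl\beta_D=D\Big[-\varepsilon+\frac{n+2}{3}u-4D-\frac{5(n+2)}{36}u^2+\frac{11(n+2)}{6}uD-\frac{21}{2}D^2\Big],\label{bD}\\
\fl\beta_g=g\Big[-\varepsilon+\frac{n+2}{3}u-2D+\frac n2g-\frac{5(n+2)}{36}u^2+\frac{5(n+2)}{6}uD-\frac52D^2\Big].\label{bg}
\end{eqnarray}
With $\rho=w/(1+w)$ and $\kappa=\ln(4/3)$, the dynamic function of that paper is
\begin{eqnarray}\label{z2}
\fl\zeta_\Gamma=\zeta_A(u,D)+g\rho+\frac{n+2}{6}(3\kappa-1)ug\rho
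+\frac{Dg\rho}{2}\Big[3+3\ln(1+w)+\rho\ln w-w\ln\rho\Big]\nonumber\\
+\frac{g^2\rho^2}{2}\Big[\frac{3(n+2)}{2}\kappa-\frac n2+\rho+(1+\rho)\ln\frac{(1+w)^2}{1+2w}\Big].
\end{eqnarray}
The first term belongs to the diluted model A,
\begin{equation}
\zeta_A(u,D)=D+\frac{n+2}{72}(6\kappa-1)u^2-\frac{n+2}{12}uD+\frac54D^2 .
\end{equation}
For $w\to\infty$ Eq.~(\ref{z2}) becomes
\begin{equation}\label{z2as}
\zeta_\Gamma=\zeta_f(u,D,g)+2Dg\ln w+g^2\ln\frac w2 ,
\end{equation}
with the polynomial
\begin{equation}\label{zf}
\fl\zeta_f(u,D,G)=\zeta_A(u,D)+G+\frac{n+2}{6}(3\kappa-1)uG+2DG+\frac{3(n+2)\kappa+2-n}{4}G^2 .
\end{equation}

At large $w$ the amplitudes contain logarithms too, so we formulate the result for observables. Let $C(t)$ be the disorder-averaged OP correlation function at zero wave vector above $T_c$, and let $\xi$ be the correlation length. We define
\begin{equation}\label{obs}
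\tau=\int_0^\infty dt\,\frac{C(t)}{C(0)},\qquad
z_{\rm eff}=\frac{d\ln\tau}{d\ln\xi},\qquad
W=\frac{\xi^2}{\lambda\tau},
\end{equation}
with running parameters taken at $\mu=1/\xi$. For our choice of $A_d$ the one-loop susceptibility $\chi_m$ of the density has no finite part. Hence $\lambda$ equals the diffusion coefficient $\mathring\lambda/\chi_m$ up to two-loop terms, and $W$ is the physical time scale ratio. By definition it obeys
\begin{equation}\label{Wflow}
\frac{d\ln W}{d\ln\xi}=2+\zeta_\lambda-z_{\rm eff}.
\end{equation}
The relation of $W$ and $z_{\rm eff}$ to $w$ and $\zeta_\Gamma$ is given in \ref{C}.

\subsection{\label{fact}Asymptotic properties at large time scale ratio}

We first show the following property. In every order of dimensionally regularized perturbation theory, and up to terms suppressed by $1/w$, the time $\tau$ is unchanged if (\ref{k0}) is replaced by a kernel of the form
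\begin{equation}\label{Kbare}
\mathring K(t)=\mathring g+\sum_{l\ge1}P_l(\mathring u,\mathring D,\mathring g;\varepsilon)\,(\mathring\lambda|t|)^{l\varepsilon/2}.
\end{equation}
The $P_l$ are homogeneous polynomials of degree $l+1$, and the other bare parameters keep their values. The essential point is that $\mathring K$ does not depend on $q$, $\mathring r$ or $\mathring\Gamma$.

Order the vertices of a diagram in time and integrate over the intervals between them. Each interval gives a denominator
\begin{equation}
\mathring\Gamma\sum_i(\mathring r+p_i^2)+\mathring\lambda\sum_j q_j^2 ,
\end{equation}
where the sums run over the OP lines and the density lines present in that interval. The theory is even in $\vec\varphi$, so the first sum has an odd number of terms and is never empty. All these denominators are therefore at least $\mathring\Gamma\mathring r$. There are no thresholds and no momentum regions below $\sqrt{\mathring r}$.

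The expansion of such an integral is a sum over momentum regions \cite{BS}. In each region the integrand is expanded in the quantities that are small there, and integrals without a scale vanish. We call a line soft if its momentum is of order $\sqrt{\mathring r}$, and hard if it is of order $Q=\sqrt{w\mathring r}$ or larger. The regions can be summed in four steps.

(i) On a soft density line $\mathring\lambda q^2t=O(1/w)$. The soft part of $m$ is thus frozen, which gives the first term of (\ref{Kbare}).

(ii) An interval which contains a hard OP line lasts at most a time of order $\tau/w$. Vertices joined by such lines, or by density lines with $q\gg Q$, therefore contract to an instantaneous \emph{cluster}. Summed over its internal time orderings, a cluster is in leading order a response function at zero frequency. By the FDT it is a static vertex and does not contain $\mathring\Gamma$. Within a hard subgraph, different clusters are joined only by density and disorder lines. These are $O(n)$ scalars, so every cluster has an even number of soft OP legs.

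(iii) A connected hard subgraph is local in space. Its clusters carry monomials in the soft fields, in their derivatives and in $\mathring r$. If these have canonical dimensions $d_i$ at $d=4$, the coefficient of the subgraph is of order $Q^{4-\sum d_i}$. The soft $m$ and $V$ are constant in time and only parametrize the equilibrium state of the hard modes. Hence, if at most one cluster has soft OP legs, the sum of such subgraphs is a stationary average. It contains no external time difference, has no scale, and vanishes. This holds in every order of the Taylor expansion, so it also removes the quadratically divergent terms. If two or more clusters have OP legs, then $\sum d_i\geq4$. The only such vertex which is not suppressed by $\mathring r/Q^2=1/w$ has two OP legs at each of two times.

(iv) The hard modes thus form an equilibrium bath, coupled to the soft OP by $\Sigma\varphi^2/2$. Here $\Sigma=V+\mathring\gamma m+\ldots$ is the static massless self-energy in the given fields $m$ and $V$. By (iii) only the second cumulant of $\Sigma$ survives. It acts as a Gaussian noise with covariance
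\begin{equation}\label{KSigma}
\mathring D+\mathring K(t)=\int d^dx\,\overline{\langle\Sigma(x,t)\Sigma(0,0)\rangle}.
\end{equation}
The FDT fixes the accompanying response to be the memory term in (\ref{mem2}) with the same kernel. An additional instantaneous quartic term would be a static hard correction to $\mathring u$, which has no scale and vanishes. The only scale in (\ref{KSigma}) is $\mathring\lambda t$, and (\ref{Kbare}) follows by dimensional analysis.

\subsection{Renormalization of the kernel}

The same power counting, with $Q$ now an ultraviolet momentum, lists the divergences of the model with kernel $\mathring K(t)$. Subgraphs with OP legs on one cluster give the usual static counterterms and the counterterm for $\Gamma$. Subgraphs with legs on two clusters renormalize $D+K(t)$. Their poles are those of static integrals, multiplied by products and time convolutions of the kernels that join the clusters. The renormalized kernel therefore obeys an equation $\mu\,dK/d\mu={\cal B}[K]$ which does not contain $\Gamma$ and commutes with a rescaling of time. In one-loop order (\ref{A}),
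\begin{equation}\label{BK}
\fl{\cal B}[K]=\Big(-\varepsilon+\frac{n+2}{3}u-2D\Big)K-2K(2D+K)+\frac n2\frac{d}{dt}\int_0^tdt'\,K(t-t')K(t').
\end{equation}

In each order in $\varepsilon$ and the couplings, $K$ is a polynomial in $\ln t$. Because of the scale covariance, ${\cal B}[K]$ can then be expanded in the derivatives $K_j=(t\partial_t)^jK$. The term without derivatives is the $\beta$-function of the frozen model. It is a static quantity and is calculated in \ref{B}:
\begin{eqnarray}\label{bG}
\fl\beta_G(u,D,G)=G\Big[-\varepsilon+\frac{n+2}{3}u-6D-\frac{4-n}{2}G-\frac{5(n+2)}{36}u^2+\frac{17(n+2)}{6}uD\nonumber\\
-\frac{41}{2}D^2+(n+2)uG-3(4-n)DG+2(n-1)G^2\Big].
\end{eqnarray}
No term with a single derivative occurs in (\ref{BK}), since
\begin{equation}
\fl\frac{d}{dt}\int_0^tdt'\,(t-t')^bt'^{\,b'}=\frac{\Gamma_{\rm E}(1+b)\Gamma_{\rm E}(1+b')}{\Gamma_{\rm E}(1+b+b')}\,t^{b+b'}=[1+O(bb')]\,t^{b+b'}.
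\end{equation}

By (\ref{Kbare}) the renormalized kernel depends on time only through $\lambda\mu^2t$. We write
\begin{equation}
K=G(u,D,g,T),\qquad T=-\ln(c\lambda\mu^2t),\qquad c=\rme^{1+\gamma_{\rm E}},
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. The one-loop evaluation of (\ref{KSigma}) in \ref{A} gives
\begin{equation}\label{K1}
G=g+2DgT+g^2(T-\ln2)+\ldots
\end{equation}

Let $\varepsilon$, $u$, $D$, $g$ and $G$ all be at most of the order of a small parameter $\delta$, while $T$ may be of order $1/\delta$. Since $dT/d\ln\mu=-(2+\zeta_\lambda)$, the RG equation shows that each derivative with respect to $T$ costs a factor $\delta$. Thus $K_j=O(\delta^{j+1})$. The derivative terms in $\cal B$ are then $O(\delta^4)$, as are its three-loop terms. To this accuracy
\begin{equation}\label{pde}
\fl\Big(2+\frac n2g\Big)\frac{\partial G}{\partial T}=\big(\beta_u\partial_u+\beta_D\partial_D+\beta_g\partial_g\big)G-\beta_G(u,D,G),\qquad
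G\big|_{T=0}=g-g^2\ln2 .
\end{equation}
This determines $G$ with an error $O(\delta^3)$.

It remains to express $z_{\rm eff}$ by the kernel. We eliminate $\mathring\Gamma$ in favour of $\tau$, which subtracts the remaining short-time divergences, and set $\mu=1/\xi$. Outside the kernel no ratio of scales is left. Therefore $z_{\rm eff}$ is a power series with numerical coefficients in $\varepsilon$, $u$, $D$ and the $K_j$ at a time of order $\tau$. If this time is chosen as $\tau/c$, the term linear in $K_1$ vanishes (\ref{A}), and $T=\ln W$. Through second order $z_{\rm eff}$ is then the exponent of the frozen model with coupling $G$. This is a polynomial, which is identified by inserting (\ref{K1}) and comparing with (\ref{z2as}). We obtain our main result,
\begin{equation}\label{main}
z_{\rm eff}=2+\zeta_f\big(u,D,G(u,D,g,\ln W)\big)+O(\delta^3),
\end{equation}
up to terms suppressed by $1/W$.

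The last comparison is also a test. Both logarithms in (\ref{z2as}) are predicted by (\ref{K1}). Moreover, (\ref{zf}) can be written as
\begin{equation}
\zeta_f(u,D,G)=\zeta_A(u+3G,D+G)+\frac n8G(G+2D).
\end{equation}
For $n=0$ the OP does not react on the density. The frozen model must then be the diluted model A with couplings $u+3G$ and $D+G$, and this is what the identity says. It checks all constants at $n=0$, including the $\ln 2$. Two further checks, which concern the three-loop order of $\zeta_\Gamma$, are made in \ref{A}.

The characteristics of (\ref{pde}) have a simple meaning. Define $\mu_1$ by $\lambda(\mu_1)\mu_1^2\tau=1$, so that $1/\mu_1$ is the distance over which the density diffuses while the OP relaxes. On shorter lengths the density is annealed, and its coupling runs with $\beta_g$. Between $1/\mu_1$ and $\xi$ it is frozen, and the coupling runs with $\beta_G$. The two-loop logarithms in (\ref{z2as}) are the first term of the difference between these two flows.

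\section{\label{III}Results in leading logarithmic order}

In this order $z_{\rm eff}=2+D+G$ and $\mu_1=\mu\sqrt W$, and one-loop $\beta$-functions suffice. Along a characteristic the quantity $I=1-g/G$ obeys the linear equation
\begin{equation}
-\mu\frac{dI}{d\mu}=4D+2g-\Big(4D+\frac n2g\Big)I,\qquad I(\mu_1)=0 .
\end{equation}
For an arbitrary static flow the solution is
\begin{equation}\label{LL}
\fl z_{\rm eff}=2+D+\frac{g}{1-I},\qquad
I=\int_\mu^{\mu_1}\frac{d\mu'}{\mu'}(4D+2g)\exp\Big[-\int_\mu^{\mu'}\frac{d\mu''}{\mu''}\Big(4D+\frac n2g\Big)\Big],
\end{equation}
where the integrands contain the running couplings. For $n<4$ the denominator can vanish. Near this pole $G$ is no longer small and perturbation theory ends.

Consider first the mixed fixed point (FP) {\bf M} of the diluted magnet. Here $D^*=(4-n)\varepsilon/[8(n-1)]$ for $1<n<4$, and $D^*=\sqrt{6\varepsilon/53}$ for $n=1$. In both cases $\beta_g=g(2D^*+ng/2)$ in leading order. With $X=W^{-D^*}$, Eq.~(\ref{LL}) gives
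\begin{equation}\label{LLM}
z_{\rm eff}=2+D^*+\Big[\frac{X^2}{g}-\frac{(1-X)(4-n+nX)}{4D^*}\Big]^{-1}.
\end{equation}
The influence of the density is therefore measured by $gW^{2D^*}$. However small $g$ is, a sufficiently slow density changes $z_{\rm eff}-2$ by a relative amount of order one.

Next let $D=0$ and $a=\alpha/\nu>0$, so that $g^*=2a/n$. At the FP {\bf P} of the pure system $a=(4-n)\varepsilon/(n+8)$. At the Gaussian FP $a=\varepsilon$. In both cases
\begin{equation}\label{LLP}
z_{\rm eff}=2+\frac{2a}{4W^{-a/2}+n-4}.
\end{equation}
By (\ref{Wflow}), $W$ grows as long as $z_{\rm eff}<2+a$. For $n>2$ this holds at all moderate $W$, where $z_{\rm eff}=2+g^*\rho$. The function (\ref{LLP}) increases with $W$. For $2<n<6$ it reaches $2+a$ at
\begin{equation}\label{Wstar}
\ln W^*=\frac2a\ln\frac{4}{6-n},\qquad
\omega_w=\frac{\partial z_{\rm eff}}{\partial\ln W}\Big|_{W^*}=\frac{6-n}{4}a^2>0 .
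\end{equation}
For $n<4$ the pole lies further out, at $\ln W=(2/a)\ln[4/(4-n)]$. At $W^*$ one has $G=a=O(\varepsilon)$, so the FP is inside the range of validity of (\ref{main}). It is a simple zero of (\ref{Wflow}), and higher orders can only shift it.

This decides the question of the anomalous region. For fixed $2<n<4$ and small $\varepsilon$, the flow of the pure model stops at the finite value (\ref{Wstar}). Strong scaling holds, with $z=2+\alpha/\nu$. The qualitative conclusion of Refs.~\cite{FM,DFH16} is thus confirmed, but the two-loop values of the FP and of its stability exponent are not (Table~\ref{tab}). The FPs with $w^*=\infty$ and $\gamma^*\ne0$ listed in Ref.~\cite{DFHM06} for $n<4$ lie beyond the pole. The truncation of Ref.~\cite{Mest} keeps only vertices local in time, so it omits the term in (\ref{BK}) that produces the logarithms.

\begin{table}[htb]
\caption{\label{tab}Leading-order predictions of the two-loop function (\ref{z2as}) and of the all-order sum.}
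\begin{indented}\item[]
\begin{tabular}{|l|c|c|}
\hline
Quantity & Two loops & All loops\\ \hline
$z_{\rm eff}-z$ at {\bf M}, first order in $g$ & $g(1+2D^*\ln W)$ & $gW^{2D^*}$\\
$a\ln W^*$ at {\bf P}, $2<n<4$ & $n(n-2)/4$ & $2\ln[4/(6-n)]$\\
$\omega_w/a^2$ at {\bf P}, $2<n<4$ & $4/n^2$ & $(6-n)/4$\\
$z-2$ at the Gaussian FP, $n>6$ & $\varepsilon$ & $2\varepsilon/(n-4)$\\ \hline
\end{tabular}
\end{indented}
\end{table}

\section{\label{IV}Next-to-leading results}

Iteration of (\ref{pde}) gives the two highest logarithms at any number of loops. In \ref{C} this is carried out for three loops and converted to minimal subtraction. With $L=\ln w$, the three-loop term to be added to (\ref{z2}) is, at large $w$,
\begin{eqnarray}\label{z3}
\fl\zeta_\Gamma^{(3)}=\frac g8\Big[12D^2+(8-n)g(3D+g)\Big]L^2
+\Big\{(n+2)g(2D+g)\Big[\frac\kappa2(u+3g)-\frac23u\Big]+\frac{25}{2}gD^2\nonumber\\
+\frac{37-11n}{4}g^2D+\frac{14-13n}{8}g^3-g^2\Big(2D+\frac{8-n}{4}g\Big)\ln2\Big\}L+O(L^0).
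\end{eqnarray}

\subsection{Fixed points and their stability}

The leading order fixes $W^*$ only up to a constant factor, which we now determine. At a static FP with $D=0$, Eq.~(\ref{pde}) integrates to
\begin{equation}\label{int}
\ln W^*=(2+a)\int_{G_0}^{G^*}\frac{dG}{aG+[\frac{4-n}{2}-(n+2)u^*]G^2-2(n-1)G^3}.
\end{equation}
The lower limit is $G_0=g^*-g^{*2}\ln2$. The condition $\zeta_f=a$ gives the upper limit $G^*=a-Sa^2$, where
\begin{equation}
S=\frac{n+2}{72}\Big[6\kappa(x+3)^2-x^2-12x\Big]+\frac{2-n}{4},\qquad x=\frac{u^*}{a}.
\end{equation}
We expand in the corrections to the lower limit, to the upper limit and to the integrand. They give, in this order, the three terms of $C_n$ in
\begin{eqnarray}
W^*=\rme^{C_n}\Big(\frac{4}{6-n}\Big)^{1+2\nu/\alpha}\,[1+O(\varepsilon)],\label{WNLL}\\
C_n=\ln2-\frac{4S}{6-n}+2\int_{2/n}^1ds\,\frac{(n+2)x+2(n-1)s}{[1+(4-n)s/2]^2}.\label{Cn}
\end{eqnarray}
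In the exponent $\alpha/\nu$ is needed through order $\varepsilon^2$. At the FP {\bf P} one has $x=6/(4-n)$, and for $2<n<4$
\begin{equation}
\fl C_n=\ln2+\frac{1}{(4-n)^2}\Big[16(n-1)\ln\frac{n(6-n)}{8}-3(n+2)(6-n)\kappa-\frac{n^3+18n^2-122n+124}{6-n}\Big].
\end{equation}
For example, $C_3=\ln2+32\ln\frac98-45\ln\frac43+\frac{53}{3}\approx9.18$. By (\ref{obs}), $W^*$ is a universal amplitude ratio.

The Gaussian FP governs the tricritical point of the pure system for $d>3$. For $2<n<6$, Eqs.~(\ref{WNLL}) and (\ref{Cn}) hold there with $x=0$. For $n>6$ the function (\ref{LLP}) stays below $2+\varepsilon$, and $W$ grows without bound. The coupling $G$ tends to the zero of $\beta_G(0,0,G)$,
\begin{equation}
G^\dagger=\frac{2\varepsilon}{n-4}-\frac{16(n-1)}{(n-4)^3}\varepsilon^2+O(\varepsilon^3).
\end{equation}
This zero is small and attractive, so the error in (\ref{pde}) does not accumulate as $T\to\infty$. From (\ref{main}),
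\begin{equation}\label{ztri}
\fl z=2+\frac{2\varepsilon}{n-4}+\frac{\varepsilon^2}{(n-4)^2}\Big[3(n+2)\ln\frac43-\frac{n^2+10n-8}{n-4}\Big]+O(\varepsilon^3).
\end{equation}
The density has the larger exponent $z_m=2+\varepsilon$, and the FP $W^*=\infty$ is stable. This is an anomalous scaling regime under perturbative control. Its exponent agrees neither with the one-loop value $2+2\varepsilon/n$ nor with the two-loop value $2+\varepsilon$.

\subsection{Flows and effective exponent near the mixed fixed point}

To first order in $g$ the form of the result at {\bf M} can be given to all logarithmic orders. The part of $\cal B$ linear in $K$ contains no convolution. Indeed, a part of a diagram which is attached only by disorder lines and by the single kernel represents the stationary value of $\varphi^2$ in the given sample. It is annihilated by the time derivative in (\ref{mem2}).

At the FP we thus have ${\cal B}[K]=-yK+O(K^2)$ with a static exponent $y$, while $\beta_g=-(\alpha/\nu)g+O(g^2)$. The RG equation becomes $2\partial_TG=(y-\alpha/\nu)G$, so the kernel is a pure power of time. It follows that, for large $W$,
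\begin{equation}\label{power}
z_{\rm eff}=z+A\,gW^p+O(g^2),\qquad p=\frac12\Big(y-\frac\alpha\nu\Big),
\end{equation}
where $z$ is the exponent of the diluted model A. Equations (\ref{zf}), (\ref{bg}) and (\ref{bG}) give
\begin{eqnarray}
A=1+2D^*+\frac{n+2}{6}(3\kappa-1)u^*+O(\delta^2),\\
p=2D^*-(n+2)u^*D^*+9D^{*2}+O(\delta^3).
\end{eqnarray}
Subtracting the FP condition $\beta_D/D=0$ from $\beta_g/g$ at $g=0$ gives $-\alpha/\nu=2D^*-(n+2)u^*D^*+8D^{*2}$. The couplings can therefore be eliminated:
\begin{equation}\label{p}
p=-\frac\alpha\nu+\frac14\Big(\frac\alpha\nu\Big)^2+O(\delta^3).
\end{equation}
This holds for $1<n<4$ with $\delta=\varepsilon$, and for $n=1$ with $\delta=\sqrt\varepsilon$.

Along the flow $g\propto\xi^{\alpha/\nu}$ and $W\propto\xi^{2-z}$. While $W$ is large, the correction in (\ref{power}) therefore decays as $\xi^{\alpha/\nu-p(z-2)}$. Asymptotic decoupling thus survives the summation, provided $gW^p$ is small initially.

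The decoupling is not uniform in $W$, however. In Ref.~\cite{DFHM06} the mixed FPs with $w^*=0$ and $w^*=\infty$ have the same positive stability exponent with respect to $\gamma$. For a strictly frozen density the coupling that enters $z_{\rm eff}$ is $G$, and it grows as $\xi^y$ with $y=2D^*+O(\delta^2)>0$, although $\alpha<0$. This $y$ is the eigenvalue by which {\bf M} is unstable against replica symmetry breaking near four dimensions \cite{Dots}. Here it appears in equilibrium dynamics, without any assumption of a broken replica symmetry.

\section{\label{V}Conclusions}

The logarithms of the time scale ratio in model C come from the range of lengths on which the conserved density is frozen while the OP is still equilibrated. Equations (\ref{pde}) and (\ref{main}) sum the leading and next-to-leading logarithms for the diluted and the pure model. Together with the two-loop function, which suffices when $\delta\ln w$ is small, they describe the flow as long as $G$ remains small.

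For diluted magnets the two-loop logarithm becomes the power $W^p$, and the effective exponent follows the crossover function (\ref{LLM}). For the pure model there is no anomalous region at the critical point near four dimensions, and the universal time scale ratio is given by (\ref{WNLL}). At the tricritical point an anomalous regime exists for $n>6$, with the exponent (\ref{ztri}).

The results are expansions at weak coupling, and no numerical estimates for $d=3$ are claimed. As in the two-loop theory, the length $\xi/\sqrt W$ must exceed the microscopic length. We have not determined the three-loop function at finite $w$, nor the behaviour beyond the pole of (\ref{LL}).

\appendix

\section{\label{A}Perturbation expansion of the kernel}

We write $\int_q=\int d^dq/(2\pi)^d$ and ${\cal G}=(-\nabla^2)^{-1}$.

\emph{One-loop kernel.} A hard loop has a scale only if it joins two different clusters. At one loop it must then consist of two density or disorder lines and two OP lines. With $\sigma=V+\mathring\gamma m$, this is the contribution of the second term of $\Sigma=\sigma-\sigma{\cal G}\sigma+\ldots$ to (\ref{KSigma}):
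\begin{equation}\label{box}
\mathring K(t)=\mathring g+2\int_q\frac{(\mathring D+\mathring g\,\rme^{-\mathring\lambda q^2t})^2}{q^4}.
\end{equation}
The $\mathring D^2$ term has no scale. The others follow from
\begin{equation}
\int_q\frac{\rme^{-sq^2}}{q^4}=\frac{\Gamma_{\rm E}(-\varepsilon/2)\,s^{\varepsilon/2}}{(4\pi)^{d/2}\Gamma_{\rm E}(2-\varepsilon/2)}
=-\frac{A_d}{\varepsilon}(cs)^{\varepsilon/2}[1+O(\varepsilon^2)].
\end{equation}
They are $-4\mathring D\mathring g(c\mathring\lambda t)^{\varepsilon/2}/\varepsilon$ and $-2\mathring g^2(2c\mathring\lambda t)^{\varepsilon/2}/\varepsilon$. Subtracting the poles gives (\ref{K1}).

\emph{One-loop flow.} There are three divergent contributions to $K(t)$. The first is the static renormalization of the two $\varphi^2$ insertions, which can be read off from (\ref{bg}). The second is the diagram (\ref{box}) with the numerator $(D+K)^2$, whose $D^2$ part renormalizes $D$. The third is the static response $-\frac n2\psi\int_pp^{-4}$ of $\varphi^2/2$, inserted in the memory term of (\ref{mem2}). These are the three terms of (\ref{BK}).

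\emph{Relaxation time.} In one-loop order, with $r=\xi^{-2}$,
\begin{equation}\label{tau1}
\mathring\Gamma r\tau=1+\mathring\Gamma\int_0^\infty dt\,[\mathring D+\mathring K(t)]\int_p\frac{\rme^{-\mathring\Gamma(r+p^2)t}}{r+p^2}.
\end{equation}
For a constant kernel the correction is $(\mathring D+\mathring K)A_dr^{-\varepsilon/2}/\varepsilon$, which has no finite part at $\mu=1/\xi$. For $\mathring K=t^b$, the operator $-2r\partial_r$ applied to the kernel term gives
\begin{equation}
\fl A_dr^{-\varepsilon/2}(\mathring\Gamma r)^{-b}\frac{\Gamma_{\rm E}(1+b+\varepsilon/2)}{(1+b)\Gamma_{\rm E}(1+\varepsilon/2)}
=A_dr^{-\varepsilon/2}(c\mathring\Gamma r)^{-b}[1+O(b^2,b\varepsilon)].
\end{equation}
Thus $z_{\rm eff}$ contains the kernel at $t=\tau/c$, with no first derivative.

\emph{Two checks in the next order.} The two-loop poles of (\ref{KSigma}) must agree with (\ref{bG}), which is obtained by a different method. We verify this at $u=0$ for two terms. Let $I_{jk}=\int_pp^{-2j}|p+q|^{-2k}$. Then $I_{11}=A_dq^{-\varepsilon}[1+O(\varepsilon)]/\varepsilon$ and
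\begin{equation}
q^2I_{21}=-(1-\varepsilon)I_{11},\qquad q^4I_{22}=-(1-\varepsilon)(2+\varepsilon)I_{11}.
\end{equation}

To first order in $g$, the fluctuating density couples to $\phi^2$, where $\phi=1-{\cal G}V+{\cal G}V{\cal G}V-\ldots$ Hence $\mathring K=\mathring g\int_q\rme^{-\mathring\lambda q^2t}F(q)$, where $F$ is the Fourier transform of $\overline{\phi^2(x)\phi^2(0)}$. Its $\mathring D^2$ coefficient is
\begin{equation}
2I_{22}+\frac{16I_{21}}{q^2}+\frac{20I_{11}}{q^4}=(18\varepsilon+2\varepsilon^2)\frac{I_{11}}{q^4}.
\end{equation}
The $q$ integration supplies a factor $-1/(2\varepsilon)$. The simple poles of $\ln(\mathring K/\mathring g)$ are therefore $-(4D+9D^2)/\varepsilon$. They require $\beta_G/G-\beta_g/g=-4D-18D^2$, in agreement with (\ref{bg}) and (\ref{bG}).

For the term $ng^3$ at $D=0$ it suffices to keep closed OP loops. Put $\chi_q=1+\frac n2\mathring gI_{11}$. The potential is $\psi_q=\mathring\gamma m_q/\chi_q$, and $m_q$ has variance $\chi_q$ and relaxation rate $\mathring\lambda q^2/\chi_q$. The part of $\Sigma$ quadratic in $\psi$ is $-\int_q(q^{-2}-\frac n2\mathring gI_{21})|\psi_q|^2$. Thus
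\begin{equation}
\mathring K=\mathring g+2\mathring g^2\int_q\Big(\frac1{q^2}-\frac n2\mathring gI_{21}\Big)^2\frac{\rme^{-2\mathring\lambda q^2t/\chi_q}}{\chi_q^2}.
\end{equation}
The cubic term is $n\mathring g^3\int_qq^{-4}I_{11}(2\mathring\lambda q^2t-2\varepsilon)\rme^{-2\mathring\lambda q^2t}$, with the pole $3ng^3/(2\varepsilon)$. Inserting $\mathring\lambda=\lambda[1+ng/(2\varepsilon)]$ in the quadratic term adds $-ng^3/(2\varepsilon)$. The sum $ng^3/\varepsilon$ corresponds to the term $2nG^3$ of (\ref{bG}).

\section{\label{B}Renormalization of the frozen model}

In the frozen model, correlations between widely separated times factorize into Gibbs averages at the same $m$ and $V$. They are made finite by the counterterms of the dynamic theory, so $\beta_G$ can be obtained from statics. Take $N$ replicas which share $V$, and divide them into blocks of $R$ replicas which share $m$. The limit $R\to1$ gives $m$ its equilibrium weight \cite{NJ}, and $N\to0$ makes $V$ quenched.

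Integration over $m$ and $V$ leaves the interaction $U=\frac1{4!}\sum_{ab}v_{ab}\varphi_a^2\varphi_b^2$. The entries of $v$ on the diagonal, within a block and between blocks are
\begin{equation}
v_d=u-3D,\qquad v_1=-3E,\qquad v_0=-3D,\qquad E=D+G.
\end{equation}
For any quartic potential the two-loop flow is \cite{OS}, in our normalization,
\begin{equation}
\fl\beta_U=-\varepsilon U+\frac14U_{IJ}U_{IJ}-\frac18U_{IJ}U_{IKL}U_{JKL}+\frac1{48}U_IU_{IKLM}U_{JKLM}\varphi_J ,
\end{equation}
where subscripts denote derivatives and $I=(a,i)$. Denote the matrix product by a dot and the entrywise product by $\circ$. The contractions needed are
\begin{eqnarray}
\fl U_{IJ}=\frac16\delta_{IJ}\sum_cv_{ac}\varphi_c^2+\frac13v_{ab}\varphi_I\varphi_J,\qquad
U_{IKLM}U_{JKLM}=\frac13[n(v\cdot v)_d+2v_d^2]\delta_{IJ},\nonumber\\
\fl U_{IKL}U_{JKL}=\frac29\delta_{IJ}\sum_cv_{ac}^2\varphi_c^2+\frac19\big(2v^{\circ2}+4v_dv+n\,v\cdot v\big)_{ab}\varphi_I\varphi_J .
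\end{eqnarray}
They give
\begin{eqnarray}
\fl\beta_v=-\varepsilon v+\frac16\big(n\,v\cdot v+4v_dv+4v^{\circ2}\big)-\frac1{36}\big[10v_d^2+n(v\cdot v)_d\big]v\nonumber\\
-\frac23v_dv^{\circ2}-\frac29v^{\circ3}-\frac n9\big[v\cdot v^{\circ2}+v\circ(v\cdot v)\big].
\end{eqnarray}
For $R\to1$ and $N\to0$, two block matrices multiply as
\begin{equation}
\fl(x\cdot y)_d=x_dy_d-x_0y_0,\qquad(x\cdot y)_1=x_dy_1+x_1y_d-x_1y_1-x_0y_0 .
\end{equation}
The entry $v_1$ therefore flows according to
\begin{eqnarray}
\fl\beta_E=-\varepsilon E+\frac{n+2}{3}v_dE+\frac n2(E^2+D^2)-2E^2-\frac{5(n+2)}{36}v_d^2E+(n+2)v_dE^2\nonumber\\
+2(n-1)E^3+\frac{5n}{4}D^2E+nD^3 .
\end{eqnarray}
At $E=D$ this reproduces (\ref{bD}). The difference $\beta_E-\beta_D$ is (\ref{bG}). Its one-loop part agrees with (\ref{BK}) for constant $K$. It also satisfies $\beta_G=-\beta_u/3$ at $G=-u/3$, as it must, because each block then has $O(nR)$ symmetry.

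\section{\label{C}Three-loop terms in minimal subtraction}

Put $P=g(2D+g)$ and $\bar u=(n+2)u$, and expand $G=g+G_2+G_3+\ldots$ in the couplings. In second order (\ref{pde}) reads $2\partial_TG_2=2P-\varepsilon G_2$, so that
\begin{equation}\label{G2}
G_2=PT-g^2\ln2-\varepsilon\Big(\frac14PT^2-\frac12g^2T\ln2\Big)+O(\varepsilon^2).
\end{equation}
In third order, at $\varepsilon=0$ and up to a constant,
\begin{eqnarray}
\fl G_3=\frac{T^2}{4}\Big[\frac{\bar u}{3}P+(10-n)g^2D+4g^3\Big]
+\frac T2\Big[-\bar uP+18gD^2+(12-4n)g^2D\nonumber\\
+\frac{4-5n}{2}g^3-g^2\Big(\frac{\bar u}{3}+2D+4g\Big)\ln2\Big].
\end{eqnarray}

Now write $W=w\rme^f$, where $f=\ln[\xi^2/(\Gamma\tau)]$ is finite at $\varepsilon=0$. Then
\begin{equation}\label{scheme}
z_{\rm eff}-2=\zeta_\Gamma+\big[\beta_u\partial_u+\beta_D\partial_D+\beta_g\partial_g+(\zeta_\Gamma-\zeta_\lambda)\partial_L\big]f .
\end{equation}
In order $l$ the unknown terms appear as $\zeta_\Gamma^{(l)}-l\varepsilon f_l$. Since $\zeta_\Gamma$ does not depend on $\varepsilon$, both are determined. By induction $f=O(1)$ for $L=O(1/\delta)$, so the leading result (\ref{Wstar}) applies to $w^*$ as well.

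By (\ref{tau1}) we have $f_1=0$ at large $w$. Equation (\ref{G2}) then gives $f_2=\frac18PL^2-\frac14g^2L\ln2+O(L^0)$ at $\varepsilon=0$. The third order of (\ref{scheme}) is
\begin{eqnarray}
\fl\zeta_\Gamma^{(3)}=G_3\big|_{T=L}+PL\Big[\frac{n+2}{2}\kappa(u+3g)-\frac{\bar u}{6}+2D+\frac{2-n}{2}g\Big]\nonumber\\
-\Big[\hat\beta+\Big(D+\frac{2-n}{2}g\Big)\partial_L\Big]f_2+O(L^0).
\end{eqnarray}
Here $\hat\beta$ is the derivative along the one-loop static flow at $\varepsilon=0$:
\begin{equation}
\fl\hat\beta P=\frac23\bar uP-12gD^2+(n-4)g^2D+ng^3,\qquad
\hat\beta g^2=g^2\Big(\frac23\bar u-4D+ng\Big).
\end{equation}
Collecting the terms gives (\ref{z3}).

\section*{References}
\begin{thebibliography}{99}

\bibitem{HHM74} B. I. Halperin, P. C. Hohenberg and S.-k. Ma, Phys. Rev. B {\bf 10}, 139 (1974).

\bibitem{Harris} A. B. Harris, J. Phys. C {\bf 7}, 1671 (1974).

\bibitem{Krey} U. Krey, Z. Phys. B {\bf 26}, 355 (1977).

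\bibitem{Lawrie} I. D. Lawrie and V. V. Prudnikov, J. Phys. C {\bf 17}, 1655 (1984).

\bibitem{DFHM05} M. Dudka, R. Folk, Yu. Holovatch and G. Moser, Phys. Rev. E {\bf 72}, 036107 (2005).

\bibitem{DFHM06} M. Dudka, R. Folk, Yu. Holovatch and G. Moser, {\it Model C critical dynamics of disordered magnets}, cond-mat/0601262 (2006).

\bibitem{FM} R. Folk and G. Moser, Phys. Rev. Lett. {\bf 91}, 030601 (2003); Phys. Rev. E {\bf 69}, 036101 (2004).

\bibitem{GMM} G. Grinstein, S.-k. Ma and G. F. Mazenko, Phys. Rev. B {\bf 15}, 258 (1977).

\bibitem{BD} E. Br\'ezin and C. De Dominicis, Phys. Rev. B {\bf 12}, 4954 (1975).

\bibitem{HHM76} B. I. Halperin, P. C. Hohenberg and S.-k. Ma, Phys. Rev. B {\bf 13}, 4119 (1976).

\bibitem{Murata} K. K. Murata, Phys. Rev. B {\bf 13}, 2028 (1976).

\bibitem{Mest} D. Mesterh\'azy, J. H. Stockemer, L. F. Palhares and J. Berges, Phys. Rev. B {\bf 88}, 174301 (2013).

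\bibitem{DFH16} M. Dudka, R. Folk and Yu. Holovatch, {\it Phase diagram of Model C in the parametric space of order parameter and space dimensions}, arXiv:1602.01326 (2016).

\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998); V. A. Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses} (Springer, Berlin, 2002).

\bibitem{NJ} A. Nahum and J. L. Jacobsen, {\it Bayesian critical points in classical lattice models}, arXiv:2504.01264 (2025).

\bibitem{PR} G. Parisi and T. Rizzo, Phys. Rev. E {\bf 87}, 012101 (2013).

\bibitem{Dots} V. Dotsenko, A. B. Harris, D. Sherrington and R. B. Stinchcombe, J. Phys. A {\bf 28}, 3093 (1995); V. Dotsenko and D. E. Feldman, J. Phys. A {\bf 28}, 5183 (1995).

\bibitem{PPF} V. V. Prudnikov, P. V. Prudnikov and A. A. Fedorenko, Phys. Rev. B {\bf 63}, 184201 (2001).

\bibitem{Scand} M. Scandolo and L. Di Carlo, {\it Non-equilibrium phase transition in the Brownian Ising Model: field theory, renormalization group, and exact results}, arXiv:2607.02667 (2026).

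\bibitem{OS} E. Br\'ezin, J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. B {\bf 10}, 892 (1974); H. Osborn and A. Stergiou, J. High Energy Phys. {\bf 05}, 051 (2018).

\end{thebibliography}
\end{document}
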